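# Melting of a fermionic cloud in a homogeneous Hubbard lattice: An exact law from the quantum Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting fermions released into an optical lattice separate into a dilute halo and a dense core, which can shrink instead of expanding. Diffusion equations cannot describe this in three dimensions, and the effect has been modeled numerically in a relaxation-time approximation. Here we solve the problem for the full nonlinear quantum Boltzmann equation in the limit of small Knudsen number $\varepsilon$. We show that the dynamical $U\leftrightarrow-U$ symmetry of the Hubbard model turns the collision integral into a master equation with symmetric rates. From this we prove, with an error bound, that the core keeps its initial density while its surface recedes according to a Hele-Shaw law. Its lifetime is the maximum of the Newtonian potential of the initial cloud divided by $D\varepsilon\ln(1/\varepsilon)$, where $D$ is fixed by the linearized collision operator. The result holds for every integrable initial profile, including band insulators, in infinite three-dimensional lattices and in planar lattices with an absorbing edge.

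---

The spreading of a dense cloud into empty space lies outside ordinary hydrodynamics, because the mean free path diverges at the edge of the cloud. Schneider *et al.* [1] realized this situation with fermions in a homogeneous optical lattice. Interactions split the cloud into a slow core and a fast halo. At strong coupling the core shrank, which they compared to melting ice. They also proved that the density evolves identically for interactions $U$ and $-U$, a symmetry since extended to other lattices [2].

The motion of the core has lacked a closed description. The diffusion constant grows as $1/n$ at low density $n$, and in three dimensions the resulting equation has no solution of finite mass [3]. Refs. [1,4] relied on numerical solutions of a relaxation-time Boltzmann equation, from which Ref. [5] formally derived diffusion equations. Rigorous limits with density-dependent collision rates are known for discrete-velocity and relaxation models [6–9]. These limits are nonlinear diffusion equations, so they do not describe a finite three-dimensional cloud.

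In this work we keep the full collision integral and derive the law of melting. To our knowledge, neither this law nor the structure of the collisions that leads to it has been obtained before.

## Symmetric collisions

We measure lengths in units of the cloud radius $R$ and times in units of $\hbar R/(2Ja_{\rm lat})$, where $J$ is the hopping and $a_{\rm lat}$ the lattice constant. The band energy is $e(k)=-\sum_j\cos k^j$ and the velocity is $v=\nabla e$. Brackets $\langle\cdot\rangle$ denote the average over the Brillouin zone.

At weak coupling, the occupation $f(t,x,k)$ of each spin state of a balanced gas is described by [10]

$$\partial_tf+v\cdot\nabla f=\frac1\varepsilon Q[f],\qquad f(0,x,k)=n_0(x),\qquad \varepsilon=\frac{2J^2a_{\rm lat}}{\pi U^2R},\tag{1}$$

$$Q[f](k_1)=\int dk_2\,dk_3\,\delta(e_1+e_2-e_3-e_4)\big[(1-f_1)(1-f_2)f_3f_4-f_1f_2(1-f_3)(1-f_4)\big].\tag{2}$$

Here $k_4=k_1+k_2-k_3$, $f_i=f(k_i)$, and $dk$ is normalized to one. The initial condition represents localized atoms, as in Ref. [1]. The Hartree force, of relative order $U/J$, is omitted. The density is $n=\langle f\rangle$.

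The symmetry of Ref. [1] combines time reversal with a boost by $\pi$, and so maps $k$ to $\bar k=(\pi,\dots,\pi)-k$. It preserves $v$ and reverses $e$. We call a function *symmetric* if it is invariant under this map. The solution of Eq. (1) is symmetric at all times.

For symmetric functions the four atoms of a collision become interchangeable, and Eq. (2) reduces exactly to

$$Q[f](k_1)=\int dk_2\,dk_3\,\delta(e_1+e_2-e_3-e_4)\,f_2(1-f_4)\,(f_3-f_1).\tag{3}$$

The rates for $k_1\to k_3$ and $k_3\to k_1$ are then equal, however far the gas is from equilibrium. Every convex function of $f$ therefore defines an entropy, and we can follow the dissipation separately in each range of densities.

Linearizing Eq. (3) about a constant $n$ gives $-n(1-n)L$ with a fixed operator $L$. The diffusion constant is $\varepsilon D/[n(1-n)]$, where $D=\langle v^1L^{-1}v^1\rangle$. For the square lattice, this is the coefficient estimated variationally in Ref. [1].

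## Melting core

Let the lattice fill a region $\Omega$ of one of two kinds:

- all of space, in dimension $d\ge3$;
- a bounded smooth convex region in $d\ge2$, at whose edge atoms are lost and none enter.

Let $G$ be the inverse of $-\Delta$ with zero values at infinity or on the edge. Put

$$\Lambda=\ln(1/\varepsilon),\qquad s=\varepsilon\Lambda t .$$

This time scale can be guessed as follows. In local equilibrium the current is $-\varepsilon D\nabla\ln[n/(1-n)]$. The logarithm is of order one in the core and falls to about $-\Lambda$ where collisions cease. This large drop removes the surface of the core before diffusion can change its interior.

To state the law, let $V(s,x)$ solve the obstacle problem

$$-D\Delta V=n_0\,\mathbf 1_{\{V<s\}},\qquad 0\le V\le s,\tag{4}$$

with $V=0$ at infinity or on the edge. Define the core and its density by

$$\Gamma(s)=\{x:V(s,x)=s\},\qquad \bar n=n_0\mathbf 1_{\Gamma(s)}.$$

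In words, the atoms that have left would produce the constant potential $Ds$ throughout the remaining core. Problems of this form describe Hele-Shaw flow and contracting bubbles [11,12].

We prove in the Supplementary Information (*SI* D) that, for every fixed $T$,

$$\sup_{s\le T}\int_\Omega(n-\bar n)\,G(n-\bar n)\,dx\le C\,\frac{\ln\Lambda}{\Lambda}.\tag{5}$$

The distribution $f$ itself also converges to $\bar n$. On a logarithmic scale the density is $\varepsilon^{1-\bar u}$, in the weak sense stated in *SI* D. The function $\bar u=\partial_sV$ equals one on the core and is harmonic outside it. The cloud is thus bimodal, and the collisionless tails affect the core only through the number $\Lambda$.

The sets $\Gamma(s)$ decrease for every initial profile. To leading order, the core disappears at

$$t_*=\frac{\max_xGn_0(x)}{D\,\varepsilon\ln(1/\varepsilon)}.\tag{6}$$

For radial clouds, Eq. (4) is solved by the potential of a shell. The core radius $r_c$ obeys

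$$\int_{r_c}^\infty n_0(r)\,r\,dr=Ds\quad(\Omega=\mathbb R^3),\qquad \int_{r_c}^{b}n_0(r)\,r\ln\frac br\,dr=Ds\quad(\text{disc of radius }b).$$

For a uniform ball of filling $n_c$ in three dimensions this reads, in laboratory units,

$$R_c(t)^2=R^2-\frac{8DJ^3a_{\rm lat}^2}{\pi\hbar\,n_cU^2}\,\ln\!\Big(\frac{\pi U^2R}{2J^2a_{\rm lat}}\Big)\,t .\tag{7}$$

The core velocity is negative and independent of the sign of $U$. Its magnitude falls as $U^{-2}$, up to the logarithm.

## Conclusion

The dynamical symmetry of the Hubbard model does more than relate attraction to repulsion. It gives the nonlinear collisions a detailed balance, which determines the motion of the core without any relaxation-time approximation.

The result has three limits. First, Eq. (1) is our starting point and is not derived here from the Hamiltonian; see Ref. [13] for rigorous progress near equilibrium. Second, the error in Eq. (5) decreases only logarithmically, so Eq. (7) is an asymptotic law and not a fit to existing clouds. Third, the unbounded plane, where $G$ does not exist, is not covered. The planar data of Ref. [1] were taken without an absorbing edge and are therefore not a direct test of the law.

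## Methods

The *SI* contains the properties of the collision measure (A), the proof of Eq. (3) and of an entropy production inequality (B), the solution of the obstacle problem (C), and the proof of the melting law (D).

We borrow four standard tools: families of convex entropies, as used for Carleman models [6,7], truncated test functions [14], renormalization of kinetic equations [15], and monotonicity in the $H^{-1}$ norm [16]. The reflection $k\to\pi-k$ is known to give extra conservation laws in the one-dimensional kinetic equation [17].

## Supplementary Information

Throughout, $d\ge2$, $0\le n_0\le1$ and $M=\int n_0<\infty$. Subscripts label atoms and superscripts label components. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d,\Omega,n_0$ and $T$.

### A. Collision measure

Let $\mu$ be the measure $\delta(e_1+e_2-e_3-e_4)\,dk_1dk_2dk_3$, and let $\mu_{k_1}$ be the corresponding measure at fixed $k_1$. Delta functions are defined by the coarea formula. For a function $g$ of two momenta, set

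$$[g](P,E)=\int dk\;g(k,P-k)\,\delta\big(e(k)+e(P-k)-E\big).$$

This vanishes for $|E|>2d$, and

$$\int g(k_1,k_2)h(k_3,k_4)\,d\mu=\int[g][h]\,dP\,dE,\qquad \int g\,dk_1dk_2=\int[g]\,dP\,dE.\tag{8}$$

Define $N(k_1,k_2)=[1](k_1+k_2,e_1+e_2)$ and $\nu(k_1)=\int N\,dk_2$.

**Lemma 1.** *$N>0$ almost everywhere, $\sup_{k_1}\|N(k_1,\cdot)\|_{3/2}<\infty$, and $\nu$ is bounded above and away from zero.*

*Proof.* Writing $k=P/2+\kappa$ shows that $[1]$ is the density of states of the band $-\sum_jc_j\cos\kappa^j$, where $c_j=2\cos(P^j/2)$. For $d=2$, inside the band, this is the elliptic integral

$$[1]=\frac{\operatorname{Re}K(\xi)}{\pi^2\sqrt{|c_1c_2|}},\qquad \xi=\frac{(|c_1|+|c_2|)^2-E^2}{4|c_1c_2|}.$$

The only singularity of $K$ is the logarithm at $\xi=1$, so

$$[1]\lesssim|c_1c_2|^{-1/2}\Big(1+\sum_{\pm,\pm}\big|\ln|E\pm c_1\pm c_2|\big|\Big).$$

For $d>2$ one averages this bound over the shifts $E\to E+\sum_{j>2}c_j\cos\kappa^j$.

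Insert $E=e_1+e_2$, and vary only $\alpha=P^1/2$ at fixed $k_1$. Each argument of a logarithm has the form $-\cos(2\alpha-k_1^1)\pm2\cos\alpha$ plus a bounded constant. Its modulus is $\frac12\prod_{l=1}^4|e^{i\alpha}-z_l|$ with bounded $z_l$. The logarithms are therefore uniformly bounded in every $L^r$ with $r<\infty$. Since $|c_1c_2|^{-1/2}\in L^r$ for $r<2$, Hölder's inequality gives both upper bounds.

The function $[1]$ is an integral over the regular points of the energy shell. It is therefore lower semicontinuous, and positive when such a point exists. Hence $N>0$ whenever $v(k_1)\ne v(k_2)$. By Fatou's lemma $\nu$ is lower semicontinuous, and it attains a positive minimum. ∎

Define $Lh(k_1)=\int N(k_1,k_2)(h_1-h_2)\,dk_2$, and write $L=\nu-\hat N$. The operator $\hat N$ is compact on $L^2$. Indeed, the part of its kernel below a height $A$ is Hilbert–Schmidt, and the rest has norm $\lesssim A^{-1/2}$ by the Schur test. Since

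$$\langle hLh\rangle=\tfrac12\int N(h_1-h_2)^2\,dk_1dk_2,$$

only constants are annihilated by $L$. Thus $L\chi=v$ has a unique solution with $\langle\chi\rangle=0$.

By Lemma 1 and Young's inequality, $\hat N$ maps $L^2$ to $L^6$ and $L^3$ to $L^\infty$. So $\chi=(v+\hat N\chi)/\nu$ is bounded. The operator $L$ commutes with $k\to\bar k$ and with the cubic symmetries. Hence $\chi$ is symmetric and

$$\langle\chi^iv^j\rangle=D\delta_{ij},\qquad D>0 .$$

Finally, $Q=(1-f)Q^+-fQ^-$, where $0\le Q^\pm\le\nu$ and $Q^\pm$ are Lipschitz in both $L^1$ and $L^\infty$. The usual iteration along characteristics [18,19] gives a unique global solution of Eq. (1) with $0\le f\le1$. The map $k\to\bar k$ leaves the equation and the data unchanged, so this solution is symmetric.

### B. Detailed balance from the dynamical symmetry

Write $\ell(y)=\ln[y/(1-y)]$ and $\rho=\langle|f-n|\rangle$.

**Theorem 1.** *Let $f$ be symmetric with $0\le f\le1$. Then Eq. (3) holds. For every bounded nondecreasing function $\varphi$, with $\varphi_i=\varphi(f_i)$,*

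$$\Sigma_\varphi:=-\langle\varphi(f)Q[f]\rangle=\frac12\int f_2(1-f_4)(f_1-f_3)(\varphi_1-\varphi_3)\,d\mu\ge0.\tag{9}$$

*If $0<n<1$ and $\varphi-\ell$ is constant on the interval $|\ell(y)-\ell(n)|\le1$, then*

$$\Sigma_\varphi\ge\frac{\rho^2}{16d}.\tag{10}$$

*Proof.* The measure $\mu$ is invariant under $k_1\leftrightarrow k_2$ and under $k_3\leftrightarrow k_4$. It is also invariant under

$$(k_1,k_2,k_3,k_4)\mapsto(k_1,\bar k_3,\bar k_2,k_4),$$

which preserves volume, the momentum constraint and $e_1+e_2-e_3-e_4$. On symmetric functions this map exchanges the labels 2 and 3.

These three transpositions generate all permutations. Integrals built from symmetric functions are therefore invariant under any relabeling of the four atoms. At fixed $k_1$ they are invariant under any relabeling of 2, 3 and 4.

Exchange 2 and 4 in the gain term of Eq. (2). The bracket becomes

$$f_2(1-f_4)\big[f_3(1-f_1)-f_1(1-f_3)\big]=f_2(1-f_4)(f_3-f_1).$$

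This proves Eq. (3), and exchanging 1 and 3 gives Eq. (9). In the same way, for symmetric $h$,

$$Lh=\int(h_1-h_3)\,d\mu_{k_1}.\tag{11}$$

For Eq. (10), introduce the pair functions

$$w=f_1(1-f_2)+f_2(1-f_1),\qquad \theta=(f_1-f_2)(\varphi_1-\varphi_2).$$

Relabeling gives $\Sigma_\varphi=\frac14\int\theta(k_1,k_2)\,w(k_3,k_4)\,d\mu$. Apply Eq. (8) and then the Cauchy–Schwarz inequality twice, first on each shell and then in $(P,E)$:

$$\Sigma_\varphi=\frac14\int[\theta][w]\,dP\,dE\ge\frac14\int[\sqrt{\theta w}\,]^2dP\,dE\ge\frac1{16d}\Big(\int\sqrt{\theta w}\,dk_1dk_2\Big)^2 .$$

Suppose $f_2\le n<f_1$, and let $z=\ell(f_1)-\ell(f_2)$. Then

$$\varphi_1-\varphi_2\ge\min(1,z)\ge\tanh(z/2)=(f_1-f_2)/w,$$

so $\sqrt{\theta w}\ge f_1-f_2$. The integral of $f_1-f_2$ over these pairs is $\rho/2$, because $\langle(f-n)_+\rangle=\langle(n-f)_+\rangle=\rho/2$. The pairs in the opposite order contribute the same amount. ∎

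### C. Obstacle problem

**Lemma 2.** *Eq. (4) has a unique solution for each $s>0$. The sets $\Gamma(s)$ decrease, and $\bar n(s)\not\equiv0$ exactly when $Ds<\max Gn_0$. The function $\bar u=\partial_sV$ satisfies*

$$0\le\bar u\le1,\qquad \bar u=1\text{ on }\Gamma(s),\qquad \partial_s\bar n=D\Delta\bar u,\qquad D\iint|\nabla\bar u|^2\le M.$$

*Proof.* The functional $\frac12\int mGm-Ds\int m$ is strictly convex and has a unique minimizer on the weakly compact set $0\le m\le n_0$. Put $V=Gm/D$. This function is continuous, lies in $W^{2,2}_{\rm loc}$, and vanishes at infinity or on the edge.

Minimality is equivalent to $m=n_0$ on $\{V<s\}$ and $m=0$ on $\{V>s\}$. On the latter set $V$ would be harmonic, so that set is empty. On $\{V=s\}$ we have $\Delta V=0$ almost everywhere. This gives Eq. (4), its uniqueness, and $\bar n=n_0-m$. The choice $m=n_0$ is the solution exactly when $Gn_0\le Ds$.

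Let primes refer to a time $s'>s$. Where $V>V'$ we have $V'<s'$, so $m'=n_0$ and $V-V'$ is subharmonic. Where $V'-V>s'-s$ we have $V<s$, so $m=n_0$ and $V'-V$ is subharmonic. By the maximum principle both sets are empty:

$$0\le V'-V\le s'-s.$$

Hence $\Gamma(s')\subset\Gamma(s)$, $m'\ge m$ and $0\le\bar u\le1$. A point of $\Gamma(s)$ lies in the core at all earlier times, so $\bar u=1$ there. Finally,

$$D\|\nabla(V'-V)\|_2^2=\int(V'-V)(m'-m)\le(s'-s)\int(m'-m).$$

Dividing by $s'-s$ and summing over a partition gives the gradient bound. Differentiating $\bar n=n_0+D\Delta V$ gives the equation. ∎

### D. Melting law

We now use $s$ as the time variable.

**Theorem 2.** *Let $f$ solve Eq. (1) in either geometry. For all sufficiently small $\varepsilon$, Eq. (5) holds with $C$ independent of $\varepsilon$. Moreover, as $\varepsilon\to0$:*

*(a) $\int_{\Omega'}\langle|f(s)-\bar n(s)|\rangle\,dx\to0$ for every $s$ and every bounded $\Omega'\subset\Omega$;*

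*(b) $\Lambda^{-1}\ln(1+n/\varepsilon)\to\bar u$ weak-\* in $L^\infty((0,T)\times\Omega)$.*

The proof has four steps. Double integrals run over $(0,T)\times\Omega$ unless limits are shown. Set

$$q=\frac{\langle vf\rangle}{\varepsilon\Lambda},\qquad p=\frac{\rho}{\varepsilon\Lambda},\qquad \eta=\frac{\ln\Lambda}{\Lambda},$$

$$\delta_0=\varepsilon\Lambda^{-4},\qquad\delta_1=\varepsilon\Lambda^3,\qquad\delta_2=\Lambda^{-6}.$$

Then $\partial_sn+\nabla\cdot q=0$, $|q|\lesssim p$ and $\int n\le M$. We divide space-time into three regions:

- the hydrodynamic region $H=\{2\delta_1\le n\le\delta_2/2\}$;
- the dilute region $A_0=\{n<\delta_0\}$;
- the remainder $A_1$.

#### 1. Entropy budget

Let $\varphi\ge0$ be bounded and nondecreasing, and put $\Phi(y)=\int_0^y\varphi$. The chain rule along characteristics gives

$$\partial_s\langle\Phi(f)\rangle+\frac{\nabla\cdot\langle v\Phi(f)\rangle}{\varepsilon\Lambda}=-\frac{\Sigma_\varphi}{\varepsilon^2\Lambda}.\tag{12}$$

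The flux through the edge is outgoing, so $\iint\Sigma_\varphi\le\varepsilon^2\Lambda\int\Phi(n_0)$.

For $a<0$ and $b>a$, choose $\varphi=\min(\max(\ell,a),b)-a$. Then $\Phi(y)\le y\min(b-a,|a|+2)$. Monotone convergence in Eq. (9) allows $b=\infty$. Eq. (10) yields

$$\iint_{a+1\le\ell(n)\le b-1}p^2\lesssim\frac{\min(b-a,\,|a|+2)}{\Lambda}.\tag{13}$$

Apply this to the ranges $\delta_0\le n\le2\delta_1$ and $\delta_2/2\le n<1$. In both cases the numerator is $\lesssim\ln\Lambda$. Also $p=0$ where $n=1$. Thus

$$\|p\mathbf 1_{A_1}\|_2\lesssim\sqrt\eta .\tag{14}$$

From now on, $\varphi$ and $\Sigma=\Sigma_\varphi$ refer to the choice $a=\ell(\varepsilon^2)-1$, $b=\infty$. Where $n\ge\varepsilon^2$ we have $\rho^2\lesssim\Sigma$. Elsewhere $\rho^2\le4\varepsilon^2n$. Therefore

$$\iint\Sigma\lesssim\varepsilon^2\Lambda^2,\qquad\|p\|_2\lesssim1,\qquad\|p\mathbf 1_{A_0}\|_{5/2}\lesssim\Lambda^{-1}.\tag{15}$$

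The last bound follows from the second, because $p\le2\Lambda^{-5}$ on $A_0$.

#### 2. Fick's law

Fix $(s,x)$ and define

$$B(y)=\frac{\mathbf 1_{[\delta_1,\delta_2]}(y)}{y},\qquad Z=\{k:|f-n|>n/2\},\qquad\lambda=\langle|f-n|\mathbf 1_Z\rangle.$$

**Lemma 3.** *Pointwise in $(s,x)$,*

$$\lambda+\big|\langle\chi B(f)Q[f]\rangle+\langle vf\rangle\big|\lesssim\Sigma/\delta_1+\delta_2\rho+\rho\mathbf 1_{H^c}.$$

*Proof.* We first bound $\lambda$. Since $\lambda\le\rho$, it suffices to show $n\lambda\lesssim\Sigma$ on $H$. Let $c_0$ be a small constant. If $\rho\ge c_0n$, then $n\lambda\lesssim\rho^2\lesssim\Sigma$.

Otherwise the set $Z'=\{|f-n|>n/4\}$ has measure at most $4c_0$. By Lemma 1 and relabeling, each event $\{k_i\in Z'\}$ with $i=2,3,4$ has $\mu_{k_1}$-measure $\lesssim c_0^{1/3}$. For small $c_0$, collisions with $k_2,k_3,k_4\notin Z'$ thus have measure at least $\nu/2$. If also $k_1\in Z$, then

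$$f_2(1-f_4)\ge n/2,\qquad|f_1-f_3|\ge|f_1-n|/2,\qquad|\varphi_1-\varphi_3|\ge\ln(6/5).$$

Eq. (9) now gives $n\lambda\lesssim\Sigma$.

For the second term, use $v=L\chi$ and Eqs. (3) and (11):

$$\langle\chi B(f)Q[f]\rangle+\langle vf\rangle=\int\chi_1(f_3-f_1)\big[B(f_1)f_2(1-f_4)-1\big]\,d\mu .$$

Recall that $\chi$ is bounded. Call a collision *exceptional* if some $k_i$ lies in $Z$.

Exceptional collisions have measure $\lesssim|Z|$. Since $n|Z|\le2\lambda$ and $\langle f\mathbf 1_Z\rangle\le3\lambda$, the integral of any $f_i$ over them is $\lesssim\lambda$. Distinguishing $f_3\le2f_1$ from $f_3>2f_1$ gives

$$B(f_1)f_2(1-f_4)|f_3-f_1|\le f_2+\frac{f_2(1-f_4)(f_1-f_3)(\varphi_1-\varphi_3)}{\delta_1\ln2}.$$

So the exceptional collisions contribute $\lesssim\lambda+\Sigma/\delta_1$.

In the other collisions all $f_i$ lie in $[n/2,3n/2]$. The bracket is then bounded, and their contribution is $\lesssim\rho$. This suffices outside $H$.

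On $H$ we have $B(f_1)=1/f_1$, so the bracket is $O(|f_2-f_1|/n+\delta_2)$. Relabeling bounds the contribution by

$$\frac Cn\int_{\text{not exceptional}}(f_1-f_3)^2\,d\mu+C\delta_2\rho .$$

For these collisions $(f_1-f_3)^2\lesssim f_2(1-f_4)(f_1-f_3)(\varphi_1-\varphi_3)$. The first term is therefore $\lesssim\Sigma/n\le\Sigma/\delta_1$. ∎

Let $W$ be the right side of Lemma 3 divided by $\varepsilon\Lambda$. By Eqs. (14) and (15), $W=W_1+W_2+W_3$ with

$$\|W_1\|_1\lesssim\Lambda^{-2},\qquad\|W_2\|_2\lesssim\sqrt\eta,\qquad\|W_3\|_{5/2}\lesssim\Lambda^{-1}.\tag{16}$$

Define $\beta(y)=\Lambda^{-1}\int_0^yB$ and $u=\beta(n)$. Then $0\le u\le1-9\eta$, with equality on the right for $n\ge\delta_2$. Multiply Eq. (1) by $\chi\beta'(f)$ and average over $k$. Lemma 3 gives

$$\varepsilon\Lambda\,\partial_s\langle\chi\beta(f)\rangle+\nabla\cdot\langle\chi\otimes v\,\beta(f)\rangle=-q+O(W).\tag{17}$$

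The function $\beta$ has Lipschitz constant $1/(\Lambda\delta_1)$, so

$$\langle\chi^iv^j\beta(f)\rangle=Du\,\delta_{ij}+O(\Lambda^{-3}p),\qquad\langle\chi\beta(f)\rangle=O(\Lambda^{-3}p).$$

Let $\psi=G\zeta$, where $\zeta(s)$ is uniformly bounded in $L^1\cap L^\infty$ and $\iint|\partial_s\nabla\psi|^2\lesssim1$. Standard elliptic estimates bound $\nabla\psi(s)$ in $L^{5/3}\cap L^\infty$ and $\nabla^2\psi(s)$ in $L^2$. In the whole space this uses $5/3>d/(d-1)$, which holds for $d\ge3$.

Testing Eq. (17) with $\nabla\psi$ gives, for $s_1\le T$,

$$\int_0^{s_1}\!\!\int q\cdot\nabla\psi=-D\int_0^{s_1}\!\!\int u\zeta+O\Big(\Lambda^{-1}+\sqrt\eta\,\sup_s\|\nabla\psi\|_2\Big).\tag{18}$$

The errors are bounded as follows.

- The term $W$ is bounded by Eq. (16) and Hölder's inequality.
- The two $O(\Lambda^{-3}p)$ terms are paired with $\nabla^2\psi$ and $\varepsilon\Lambda\,\partial_s\nabla\psi$. They give $O(\Lambda^{-3})$ by Eq. (15).
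- The endpoint term vanishes at $s=0$. At $s_1$ it is $O(\varepsilon/\delta_1)=O(\Lambda^{-3})$, because $\beta(f)\le f/(\Lambda\delta_1)$.
- The term on $\partial\Omega$ has the same bound, because the time-integrated outflow of $\langle vf\rangle$ is at most $\varepsilon\Lambda M$.

#### 3. Convergence of the density

Take $\zeta=n-\bar n$ and $Y=\|\nabla\psi\|_2^2=\int\zeta G\zeta$. We have $\partial_s\zeta=-\nabla\cdot(q+D\nabla\bar u)$. Lemma 2 and Eq. (15) therefore give the required bound on $\partial_s\nabla\psi$. Since $Y(0)=0$, Eq. (18) yields

$$\tfrac12Y(s_1)=-D\int_0^{s_1}\!\!\int(u-\bar u)(n-\bar n)+O\Big(\Lambda^{-1}+\sqrt{\eta\sup Y}\Big).$$

Wherever $\bar n>0$ we have $\bar u=1\ge u$. Hence

$$(u-\bar u)(n-\bar n)\ge n(u-\bar u)\ge-9\eta\,n-\bar u\,n\mathbf 1_{\{n<\delta_2\}}.$$

The last term has spatial integral at most $\|\bar u\|_6\,\delta_2^{1/6}M^{5/6}$ in absolute value. Moreover $\|\bar u\|_6\lesssim1+\|\nabla\bar u\|_2$. This is immediate for bounded $\Omega$, and it follows from $\bar u\le1$ and the Sobolev inequality for $d\ge3$.

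By Lemma 2, the time integral of that term is $O(\Lambda^{-1})$. We obtain

$$\sup Y\lesssim\eta+\sqrt{\eta\sup Y},$$

which proves Eq. (5). Since $n$ is bounded, Eq. (5) also implies $n(s)\to\bar n(s)$ weak-\* in $L^\infty$.

#### 4. Core and halo

Use Eq. (12) with $\Phi(y)=\frac12(y-\delta_2)_+^2$. Its flux satisfies $|\langle v\Phi(f)\rangle|\lesssim\rho$ everywhere. On $H$ it is $\lesssim\lambda$, since there $\Phi(f)$ vanishes outside $Z$. By Lemma 3, the flux in Eq. (12) is $O(W)$, which tends to zero in $L^1_{\rm loc}$.

For smooth, compactly supported $\zeta(x)\ge0$ it follows that $\limsup\int\zeta\langle f(s)^2\rangle\le\int\zeta n_0^2$. Together with the weak convergence of $n$, this gives

$$\limsup\int\zeta\,\langle(f(s)-n_0)^2\rangle\le2\int\zeta\,n_0\,(n_0-\bar n(s)).$$

For $s>0$ the core is compact, and we may let $\zeta$ tend to $\mathbf 1_{\Gamma(s)}$ in $L^1$. The right side then vanishes, so $f\to n_0$ on the core. Outside the core, $f\ge0$ and $n\to0$ weakly. This proves (a).

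Finally, apply Eq. (18) with a smooth, compactly supported $\zeta(x)$. Its left side equals $\int(n(s_1)-n_0)\,G\zeta$, which tends to $-D\int V(s_1)\zeta$ by Eq. (5). Thus $\int_0^{s_1}u\,ds\to V(s_1)$ weakly for every $s_1$, and the bounded functions $u$ converge weak-\* to $\bar u$. Since $u$ differs from $\Lambda^{-1}\ln(1+n/\varepsilon)$ by $O(\eta)$ uniformly, (b) follows. ∎
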